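\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\relbd}{relbd}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Maximal perimeters: a short proof]{A short proof that polytopes with maximal\\ central perimeters are origin-symmetric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a convex polytope in $\mathbb{R}^n$, $n\geq 3$, with the origin as an interior point. A theorem of Stephen says that $P=-P$ if every central hyperplane section of $P$ has the largest perimeter among the sections parallel to it. We give a short and elementary proof, based on the fact that the distance to a line is not smooth along that line. The method also applies to the other quermassintegrals of sections, and so confirms a conjecture of Makai, Martini, and \'Odor for all polytopes.
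\end{abstract}

\maketitle

\section{Introduction}

By a convex body we mean a compact convex set $K\subset\mathbb{R}^n$ with interior points; it is called origin-symmetric when $K=-K$. A recurring question in geometric tomography is how to recognize this symmetry from the sections of $K$. General background can be found in \cite{Ga} and \cite{Sc}.

Write $\xi^\perp$ for the hyperplane through the origin orthogonal to $\xi$, and $W_l$ for the $l$-th quermassintegral computed within a hyperplane. Thus $W_0$ is the $(n-1)$-dimensional volume, and $W_1$ is a constant multiple of the perimeter, i.e. of the $(n-2)$-dimensional volume of the relative boundary. For each $0\leq l\leq n-2$, an origin-symmetric convex body satisfies
\begin{align}\label{max W}
W_l\big(K\cap\xi^\perp\big)=\max_{t\in\mathbb{R}}W_l\big(K\cap\{t\xi+\xi^\perp\}\big)\quad\mbox{for all}\quad\xi\in S^{n-1}.
\end{align}
Makai, Martini, and \'Odor \cite{MMO} showed that for $l=0$ this property characterizes origin-symmetry among convex bodies with the origin in their interior, and they conjectured the same for $1\leq l\leq n-2$. An infinitesimal version of the conjecture, at the Euclidean ball, is due to Makai and Martini \cite{MM}. For polytopes, the case $l=1$ was settled by Stephen \cite{St}:

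\begin{thm}\label{main}
Let $n\geq 3$, and let $P\subset\mathbb{R}^n$ be a convex polytope with the origin as an interior point. If
\begin{align}\label{max perim}
\vol_{n-2}\Big(\relbd\big(P\cap\xi^\perp\big)\Big)
=\max_{t\in\mathbb{R}}\vol_{n-2}\Big(\relbd\big(P\cap\{t\xi+\xi^\perp\}\big)\Big)
\end{align}
for every $\xi\in S^{n-1}$, then $P=-P$.
\end{thm}

Our purpose is to give a simple proof of Theorem \ref{main}. We keep the outline of \cite{St}, which is the only earlier proof known to us: cut one vertex off a suitable face while avoiding the parallel faces, differentiate in $t$, continue the resulting identity analytically in $\xi$, and find a singularity which cannot cancel. A scheme of this kind was used earlier by Yaskin \cite{Y}, to show that origin-symmetric polytopes are determined by the perimeters of their central sections.

The simplification comes from the choice of singularity. The identity is a sum of square roots, one for each facet that is cut, with rational coefficients. Stephen studies the poles of the coefficients at a normal vector of an $(n-2)$-dimensional face. To exclude cancellation he computes the leading term, by triangulating the sections, differentiating determinants, and comparing their signs. We look instead at a normal vector of a facet, where exactly one of the square roots fails to be smooth. Nothing can cancel it, and no formula for the coefficients is needed.

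Section 2 contains the notation and two elementary lemmas, and Theorem \ref{main} is proved in Section 3. In Section 4, which is not needed for that proof, we adapt the argument to all $1\leq l\leq n-2$.

\section{Some Notation \& Auxiliary Lemmas}

From now on, $n\geq 3$ and $P\subset\mathbb{R}^n$ is a convex polytope with the origin $o$ in its interior. Its Minkowski functional is $\|x\|_P:=\min\{a\geq 0:\,x\in aP\}$. For $u\neq o$, let $h(u)>0$ be the maximum of $\langle\,\cdot\,,u\rangle$ on $P$, and let $P^u$ be the face on which it is attained. The normal space $L_G$ of a face $G$ is the linear subspace of all vectors orthogonal to $G-G$; for a facet it is a line. Call a vector $\xi_0$ \emph{generic} if it is orthogonal to no vertex of $P$. Generic vectors are dense in $\mathbb{R}^n$.

We do not require normal vectors to have unit length. For $\xi\neq o$, $t\in\mathbb{R}$, and a $k$-dimensional face $G$ of $P$, put
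\begin{align*}
H(\xi,t):=\{x\in\mathbb{R}^n:\,\langle x,\xi\rangle=t\},\qquad
V_G(\xi,t):=\vol_k\{x\in G:\,\langle x,\xi\rangle\leq t\},
\end{align*}
where $\vol_0$ counts points. The gradient of $\langle\,\cdot\,,\xi\rangle$ along the affine hull $\aff(G)$ has length $\dist(\xi,L_G)$. Hence, if $k\geq 1$ and $H(\xi,t)$ contains no vertex of $G$, Fubini's Theorem gives
\begin{align}\label{fubini}
\vol_{k-1}\big(G\cap H(\xi,t)\big)=\dist(\xi,L_G)\,\partial_tV_G(\xi,t).
\end{align}

Both lemmas below are familiar in other forms. For the first, see e.g. \cite{BDM}; the second is an instance of the classical linear independence of square roots. We include direct proofs.

\begin{lem}\label{rational}
If $\xi_0$ is generic and $G$ is a face of $P$, then $V_G$ is a rational function of $(\xi,t)$, with non-vanishing denominator, in a neighbourhood of $(\xi_0,0)$.
\end{lem}

\begin{proof}
We use induction on $k=\dim G$. For $(\xi,t)$ near $(\xi_0,0)$, each vertex of $P$ stays on a fixed side of $H(\xi,t)$. If all vertices of $G$ are on the same side, as happens for $k=0$, then $V_G$ is constant. Otherwise, take vertices $a,b$ of $G$ on opposite sides, and let
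\begin{align*}
p:=a+\frac{t-\langle a,\xi\rangle}{\langle b-a,\xi\rangle}\,(b-a)\ \in\ G\cap H(\xi,t).
\end{align*}
Divide $\{x\in G:\,\langle x,\xi\rangle\leq t\}$ into pyramids with apex $p$ over its facets. The pyramid over $G\cap H(\xi,t)$ has height zero, so
\begin{align*}
V_G(\xi,t)=\frac1k\sum_{E\text{ facet of }G}\dist\big(p,\aff(E)\big)\,V_E(\xi,t).
\end{align*}
Each $\dist(\,\cdot\,,\aff(E))$ is an affine function on $G$, so the induction is complete.
\end{proof}

\begin{lem}\label{roots}
Let $L_0,\ldots,L_m\subset\mathbb{R}^n$ be lines through the origin, with $L_j\neq L_0$ for $j\geq 1$. If $r_0,\ldots,r_m$ are rational functions and
\begin{align*}
\sum_{j=0}^m r_j(\xi)\dist(\xi,L_j)=0
\end{align*}
on a non-empty open subset of $\mathbb{R}^n$, then $r_0\equiv 0$.
\end{lem}

\begin{proof}
After clearing denominators, the $r_j$ are polynomials. The sum is then continuous on $\mathbb{R}^n$, and real analytic on the complement of the lines. This complement is dense, and it is connected because $n\geq 3$. So the sum vanishes everywhere.

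Fix $u\in L_0\setminus\{o\}$ and $\eta\notin L_0$, and substitute $\xi=u+s(\eta-u)$. The terms with $j\geq 1$ are $C^\infty$ near $s=0$, since $u\notin L_j$. Therefore so is the remaining term,
\begin{align*}
|s|\,q(s)\dist(\eta,L_0),\qquad\mbox{where}\quad q(s):=r_0\big(u+s(\eta-u)\big).
\end{align*}
The one-sided Taylor series of $|s|\,q(s)$ at zero are $sq(s)$ and $-sq(s)$, so $q\equiv 0$. Thus $r_0(\eta)=q(1)=0$ for every $\eta\notin L_0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Suppose $P$ satisfies (\ref{max perim}). In the first part, we show that every facet $F=P^u$ satisfies
\begin{align}\label{inclusion}
F\subset Q:=-\frac{h(u)}{h(-u)}\,P^{-u}.
\end{align}
In the second part, we deduce that $P=-P$.

\subsection{First Part}\label{first}

Both $F$ and $Q$ lie in the hyperplane $H(u,h(u))$. Assume that (\ref{inclusion}) fails. Then $\conv(F\cup Q)$ has a vertex $v\notin Q$, which must be a vertex of $F$. Some affine function on $H(u,h(u))$ is negative at $v$ and positive at all other vertices of $F$ and $Q$. Since $o\notin H(u,h(u))$, this function has the form $\langle\,\cdot\,,\xi_0\rangle$. A small perturbation makes $\xi_0$ generic and preserves these signs.

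For small $|t|$, the set $\{x\in F:\,\langle x,\xi_0\rangle\leq t\}$ is the convex hull of $v$ and the points where $H(\xi_0,t)$ crosses the edges of $F$ at $v$. These pyramids are homothetic with centre $v$, so $V_F(\xi_0,t)=C\,(t-\langle v,\xi_0\rangle)^{\dim F}$ for some $C>0$. As $\dim F\geq 2$,
\begin{align}\label{corner}
\partial_t^2V_F(\xi_0,0)>0.
\end{align}

Let $\mathcal{G}$ be the set of facets which meet $\xi_0^\perp$; it includes $F$. For $(\xi,t)$ near $(\xi_0,0)$, the facets of $P\cap H(\xi,t)$ are the sets $G\cap H(\xi,t)$, one for each $G\in\mathcal{G}$. By (\ref{fubini}),
\begin{align*}
\vol_{n-2}\Big(\relbd\big(P\cap H(\xi,t)\big)\Big)=\sum_{G\in\mathcal{G}}\partial_tV_G(\xi,t)\dist(\xi,L_G).
\end{align*}
This expression is smooth in $t$ by Lemma \ref{rational}, and is largest at $t=0$ by (\ref{max perim}). Hence
\begin{align*}
\sum_{G\in\mathcal{G}}\partial_t^2V_G(\xi,0)\dist(\xi,L_G)=0\qquad\mbox{for all $\xi$ near $\xi_0$},
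\end{align*}
and the coefficients $\partial_t^2V_G(\xi,0)$ are rational. A facet other than $F$ with normal line $L_F$ can only be $P^{-u}$. But $\xi_0^\perp$ misses $Q$, and therefore misses $P^{-u}$. So $L_G\neq L_F$ for all $G\in\mathcal{G}\setminus\{F\}$, and Lemma \ref{roots} gives $\partial_t^2V_F(\xi_0,0)=0$. This contradicts (\ref{corner}) and proves (\ref{inclusion}).

\subsection{Second Part}

Since $P^{-u}$ lies in the boundary $\bd P$, (\ref{inclusion}) gives
\begin{align}\label{gauge}
\|-x\|_P=\frac{h(u)}{h(-u)}\qquad\mbox{for all}\quad x\in F.
\end{align}
The continuous function $x\mapsto\|-x\|_P$ thus takes finitely many values on the connected set $\bd P$, so it equals a constant $c>0$ there. By homogeneity, $\|-x\|_P=c\|x\|_P$ for all $x\in\mathbb{R}^n$. Applying this twice gives $c^2=1$. Hence $c=1$ and $P=-P$. \qed

\section{Other Quermassintegrals of Sections}

The same method proves the conjecture of Makai et al. for polytopes in full. To our knowledge, the cases $l\geq 2$ are new.

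\begin{thm}\label{all l}
Let $P\subset\mathbb{R}^n$ be a convex polytope with the origin as an interior point. If $K=P$ satisfies (\ref{max W}) for some $1\leq l\leq n-2$, then $P=-P$.
\end{thm}

Put $k:=n-l\geq 2$. We use the following standard formula \cite[Section 4.2]{Sc}: for an $(n-1)$-dimensional polytope, $W_l$ is a positive constant, depending only on $n$ and $l$, times $\sum_E\gamma(E)\vol_{k-1}(E)$. The sum runs over the $(k-1)$-dimensional faces $E$, and the external angle $\gamma(E)$ is the integral of $e^{-\pi|y|^2}$ over the $l$-dimensional normal cone at $E$.

Let $G$ be a $k$-dimensional face of $P$, and let $N_G\subset L_G$ be its closed normal cone. For $\xi\notin N_G\cup(-N_G)$, define
\begin{align*}
I_G(\xi):=\int_{N_G}e^{-\pi\dist(x,\mathbb{R}\xi)^2}\,dx
=c_l\int_{N_G\cap S^{n-1}}\left(1-\frac{\langle\theta,\xi\rangle^2}{|\xi|^2}\right)^{-l/2}d\theta.
\end{align*}
The second expression, with $c_l>0$, comes from polar coordinates, and shows that $I_G$ is positive and real analytic on its domain. If $\xi\notin L_G$, the orthogonal projection of $L_G$ into $\xi^\perp$ is injective, with Jacobian $\dist(\xi,L_G)/|\xi|$. Writing $N_G|\xi^\perp$ for the image of $N_G$, we get
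\begin{align}\label{angle}
\frac{\dist(\xi,L_G)}{|\xi|}\,I_G(\xi)=\int_{N_G|\xi^\perp}e^{-\pi|y|^2}\,dy\leq 1.
\end{align}

\begin{proof}[Proof of Theorem \ref{all l}]
Let $F$ be a $k$-dimensional face, and take $u$ in the relative interior of $N_F$, so that $F=P^u$. We claim that (\ref{inclusion}) holds. If not, the first two paragraphs of Section \ref{first} apply without change. They give a generic $\xi_0$ satisfying (\ref{corner}), such that $\xi_0^\perp$ meets $F$ and misses $P^{-u}$.

Let $\mathcal{G}$ be the set of $k$-dimensional faces which meet $\xi_0^\perp$. For $(\xi,t)$ near $(\xi_0,0)$, the $(k-1)$-dimensional faces of $P\cap H(\xi,t)$ are the sets $G\cap H(\xi,t)$, $G\in\mathcal{G}$. Their normal cones are $N_G|\xi^\perp$, because the normal cone at a face is generated by the outer normals of the facets containing it. By (\ref{fubini}) and (\ref{angle}), $W_l\big(P\cap H(\xi,t)\big)$ is a positive constant times
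\begin{align*}
\frac{1}{|\xi|}\sum_{G\in\mathcal{G}}\dist(\xi,L_G)^2\,\partial_tV_G(\xi,t)\,I_G(\xi).
\end{align*}
The derivative at $t=0$ vanishes, and $\dist(\xi,L_G)^2$ is a polynomial which is positive at $\xi_0$. Using Lemma \ref{rational} and clearing denominators, we obtain
\begin{align}\label{identity}
\sum_{G\in\mathcal{G}}r_G(\xi)\,I_G(\xi)=0
\end{align}
near $\xi_0$, where the $r_G$ are polynomials and $r_F(\xi_0)\neq 0$ by (\ref{corner}). The cones $\pm N_G$, $G\in\mathcal{G}$, lie in subspaces of codimension $k\geq 2$. The complement of their union is therefore connected, and (\ref{identity}) holds throughout it.

Substitute $\xi_s:=u+s(\xi_0-u)$ for small $s\neq 0$, and note that $\dist(\xi_s,L_F)=|s|\dist(\xi_0,L_F)>0$. A face $G\in\mathcal{G}\setminus\{F\}$ is contained in neither $P^u$ nor $P^{-u}$. So $\pm u\notin N_G$, and $I_G(\xi_s)$ is analytic near $s=0$. The polynomial $s\mapsto r_F(\xi_s)$ is non-zero at $s=1$, so (\ref{identity}) shows that $I_F(\xi_s)$ is meromorphic near $s=0$. It is $O(1/|s|)$ by (\ref{angle}). On the other hand, Fatou's Lemma gives
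\begin{align*}
\liminf_{s\to 0}I_F(\xi_s)\geq\int_{N_F}e^{-\pi\dist(x,\mathbb{R}u)^2}\,dx=\infty,
\end{align*}
since $N_F$ contains $B+[0,\infty)u$ for any $l$-dimensional ball $B\subset N_F$. Thus $I_F(\xi_s)$ has a simple pole at $s=0$, and changes sign there. This is impossible because $I_F>0$, and the claim follows.

Consequently (\ref{gauge}) holds for every $k$-dimensional face $F$ and, by continuity, for every non-zero $u\in N_F$. Each edge of $P$ lies in such a face, and the edge graph of $P$ is connected. So $\|-v\|_P$ has the same value $c$ at all vertices $v$, and $h(u)/h(-u)=c$ whenever $\dim P^u\geq k$. Choose $u$ with $\dim P^u=k$. Then $\dim P^{-u}\geq k$ by (\ref{inclusion}), so $h(-u)/h(u)=c$ as well. Hence $c=1$, which gives $-P\subset P$ and so $P=-P$.
\end{proof}

\end{document}
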